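\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{2\mathrm{Funct}}
\newcommand{\Et}{EP_{\leq 2}}
\newcommand{\En}{EP_{\leq 2}^{\mathrm{naive}}}

\title{Exit paths and constructible stacks by path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Treumann proved that constructible stacks on a topologically stratified space are equivalent to $\Cat$-valued 2-functors on its exit-path 2-category. We give a short proof modelled on the classification of covering spaces. An object of a stalk lifts, uniquely up to unique isomorphism, along any family of exit paths, and this defines the monodromy globally. The proof needs no van Kampen theorem, no induction on the stratification and no $\infty$-categories. It works with or without Treumann's tameness condition on homotopies, and so also proves his conjecture that this condition can be dropped.
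\end{abstract}

\maketitle

\section{Introduction}

Let $(X,S)$ be a topologically stratified space \cite{GM}. A stack of categories on $X$ is \emph{constructible} if its restriction to each stratum is locally constant. These stacks form a 2-category $\St_S(X)$, whose 2-morphisms need not be invertible. Let $\Et(X,S)$ be Treumann's 2-category of points, exit paths, and tame homotopies up to tame homotopy. Let $\En(X,S)$ be the version without tameness conditions.

\begin{theorem}\label{main}
Let $E$ be $\Et(X,S)$ or $\En(X,S)$. Transport along exit paths is an equivalence of 2-categories
\[
M\colon \St_S(X)\longrightarrow \Fun(E,\Cat),
\]
compatible with pullback along stratum-preserving maps.
\end{theorem}

For $E=\Et(X,S)$ this is the main theorem of Treumann \cite[Theorem 7.14]{T}. It extends MacPherson's theorem on constructible sheaves and the unstratified theorem of Polesello and Waschkies \cite{PW}.

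\subsection*{Earlier proofs}
Treumann constructs a functor in the opposite direction. His proof that it is an equivalence has four main parts:
\begin{enumerate}
\item[(i)] stratified homotopy invariance of constructible stacks, and a resulting criterion for constructibility \cite[3.11, 3.13]{T};
\item[(ii)] a van Kampen theorem, which glues 2-functors, transformations and modifications over an open cover, and requires factoring three-dimensional homotopies \cite[7.12, 7.13]{T};
\item[(iii)] a classification of constructible stacks on a cone \cite[6.9]{T};
\item[(iv)] an induction on dimension, combined with descent \cite[6.10]{T}.
\end{enumerate}
Lurie \cite[A.9.3]{L} proved the analogue for sheaves of spaces, using his theorems that exit simplices form an $\infty$-category and satisfy a van Kampen theorem \cite[A.6.4, A.7.1]{L}. Porta and Teyssier \cite{PT} gave another proof, with general coefficients, by studying Kan extensions along a correspondence between open sets and Lurie's $\infty$-category. See also \cite{Le,HPT}. These results are more general than ours, but they use much more machinery. To recover Treumann's statement from them, one must also compare Lurie's model with $\Et$. Woolf \cite{W} and Curry--Patel \cite{CP} gave elementary proofs for sheaves and cosheaves, which do not cover stacks.

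\subsection*{What is new}
The contribution is the proof, which dispenses with (i)--(iv). A lifting property (Proposition~\ref{lift}) defines $M\cC$ on all of $E$ at once. So we never have to \emph{construct} a 2-functor from local data, which needs generators and relations for $E$. We only have to \emph{compare} two existing 2-functors, which needs generators alone. Two geometric facts then suffice: the centre of a conical chart is initial in the chart, and the 2-cells are generated by those starting at such centres. Both follow from one explicit deformation.

Sections \ref{sec:lift}--\ref{sec:geom} prove the theorem for $\En$. Section~\ref{sec:tame} checks that the same homotopies are tame. As a by-product we get $\Et\simeq\En$, conjectured in \cite[Remark 7.5]{T}. Miller \cite{Mi} proved a closely related deformation theorem for exit paths in metric homotopically stratified spaces; we do not use it.

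Several ingredients have precedents. For sheaves of sets the lifting property appears in \cite[\S4]{W}, and our proof of it is the classical proper base change argument. The prestack $PF$ below is Treumann's. Versions of the two geometric facts appear in \cite[7.7, 7.10]{T}. We prove all of these here, and take only definitions from \cite{T}.

\section{Definitions and standard facts}

Put $I=[0,1]$. As in \cite{T}, a 2-functor is a pseudofunctor preserving identities. We write $\mu\colon F(\gamma')F(\gamma)\Rightarrow F(\gamma'\gamma)$ for its composition isomorphisms. Transformations are pseudonatural. We use the 2-categorical Yoneda lemma, and the fact that a transformation whose components are equivalences is an equivalence \cite{JY}.

\subsection*{Charts}
Let $d(x)$ be the dimension of the stratum containing $x$. The function $d$ takes finitely many values, and the sets $\{d\le k\}$ are closed. A \emph{chart} is a conical open set $U\cong\R^k\times CL$. Its \emph{axis} is $\R^k\times\{*\}$ and its \emph{centre} is $o=(0,*)$. Scaling both factors gives a continuous map $I\times U\to U$, $(r,z)\mapsto r\cdot z$, with
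\[
1\cdot z=z,\qquad 0\cdot z=r\cdot o=o,\qquad d(r\cdot z)=d(z)\quad\text{for }r>0 .
\]
On $U$ we have $d\ge d(o)$, with equality exactly on the axis. By translating, any point of the axis can be taken as the centre. Every point of $X$ is the centre of arbitrarily small charts. The proof uses nothing else about $X$.

\subsection*{Exit paths}
An \emph{exit path} is a path $\gamma\colon[0,\ell]\to X$, $\ell\ge0$, such that $d\gamma=d\circ\gamma$ is nondecreasing. A \emph{family} $h$ over a cube $K$ (possibly a point) is a continuous family $(h_k)_{k\in K}$ of exit paths from a fixed $x$ to a fixed $y$. Thus it has a continuous length function $\ell$, and is a continuous map on
\[
D(h)=\{(k,t): k\in K,\ 0\le t\le \ell(k)\}.
\]
Its \emph{normalization} is the map $K\times I\to X$, $(k,t)\mapsto h(k,t\ell(k))$. The family is \emph{tame} if $K\times I$ has a topological triangulation such that the normalization sends each open simplex into a stratum. A \emph{homotopy} is a family over an interval.

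The 2-category $\En$ has points as objects and exit paths as 1-cells. Its 2-cells are homotopies, modulo families over $I^2$ that are constant on two opposite sides. In $\Et$ both kinds of family are required to be tame. All compositions are concatenations. We write $E(U)$ for the 2-category of an open set $U$.

\subsection*{Stacks}
We use the following general facts; see \cite{Gi,PW}. Stackification and pullback are 2-functorial and preserve stalks. Pullback preserves Hom sheaves and locally constant stacks. A morphism of stacks is an equivalence if it is one on every stalk. As usual, we suppress the canonical equivalences $(fg)^*\simeq g^*f^*$. If $\cD$ is a stack and $A$ is any subspace, $\cD(A)$ denotes the global sections of $\cD|_A$.

For sheaves of sets, sections glue along finite closed covers. On a metric space, the sections over a closed set $A$ are the colimit of the sections over the neighbourhoods of $A$ \cite[II.1.3, II.3.3]{Go}.

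\section{Lifting}\label{sec:lift}

We begin with two standard lemmas.

\begin{lemma}\label{germ}
Let $\cD$ be a stack on a compact metric space and let $A$ be closed. Then $\cD(A)$ is the filtered 2-colimit of the $\cD(W)$ over open $W\supset A$.
\end{lemma}

\begin{proof}
Full faithfulness is the corresponding fact for Hom sheaves. Fix $c\in\cD(A)$. Call a compact $B\subset A$ \emph{good} if $c|_B$ extends, up to isomorphism, to a neighbourhood of $B$. Each point has a good neighbourhood in $A$, so it suffices to show that the union of good sets $B,B'$ is good.

Take extensions over open sets $W\supset B$ and $W'\supset B'$. By full faithfulness, their isomorphism over $B\cap B'$ extends to an open set $O\subset W\cap W'$. The compact sets $B\setminus O$ and $B'\setminus O$ are disjoint, so we can shrink $W,W'$ until $W\cap W'\subset O$. Now the two extensions glue. So do their isomorphisms with $c$ over $B$ and $B'$.
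\end{proof}

\begin{lemma}\label{interval}
If $\cD$ is a locally constant stack on an interval $A$, then $\cD(A)\to\cD_t$ is an equivalence for every $t\in A$.
\end{lemma}

\begin{proof}
The Hom sheaves are locally constant, hence constant. This gives full faithfulness, on $A$ and on every subinterval. Cover $A$ by a chain of relatively open intervals on which $\cD$ is constant, with only consecutive ones meeting. On each of them, every object of a stalk extends. Starting at $t$, extend from each interval to its neighbour through a point of the overlap. The isomorphism at that point extends over the overlap by full faithfulness. There are no triple overlaps, so the objects glue.
\end{proof}

Let $\cC$ be a constructible stack on $X$. For a map $f\colon Y\to X$ put $\cC(f)=(f^*\cC)(Y)$, and call its objects \emph{lifts} of $f$.

\begin{proposition}\label{lift}
Let $h\colon D(h)\to X$ be a family over $K$ of exit paths from $x$ to $y$.
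\begin{enumerate}
\item[(a)] Restriction $\cC(h)\to\cC(h|_{K\times0})$ is an equivalence.
\item[(b)] Pullback is an equivalence from $\cC_x$ to the lifts of the constant map $K\to\{x\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $\cD=h^*\cC$. First let $K$ be a point. There are $0=t_0<\dots<t_m=\ell$ such that $dh$ is constant on each $(t_i,t_{i+1}]$, so $\cD$ is locally constant there. For small $\epsilon>0$, cover $[0,t_{i+1}]$ by $[0,t_i+\epsilon)$ and $(t_i,t_{i+1}]$. By Lemma~\ref{interval}, restriction from the second set to the overlap is an equivalence. By the stack axiom, so is
\[
\cD([0,t_{i+1}])\to\cD([0,t_i+\epsilon)).
\]
Letting $\epsilon\to0$, Lemma~\ref{germ} gives $\cD([0,t_{i+1}])\simeq\cD([0,t_i])$. Hence $\cD([0,\ell])\simeq\cD_0$.

In general, let $p\colon D(h)\to K$ be the projection. By compactness, the preimages of neighbourhoods of $k$ are cofinal among the neighbourhoods of $p^{-1}(k)$. So $(p_*\cD)_k\simeq\cD(p^{-1}(k))$ by Lemma~\ref{germ}. By the first case, the restriction morphism $p_*\cD\to\cD|_{K\times0}$ is an equivalence on stalks, hence an equivalence. Take global sections.

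(b) Let $K=I^m$. Apply (a) to the constant families of length one over $I^{m-1},\dots,I^0$. This shows that evaluation at a corner of $K$ is an equivalence. Pullback is right inverse to it.
\end{proof}

Let $c\in\cC(h)$. By (b), $c$ is isomorphic to a constant lift over $K\times 0$. Any such isomorphism identifies the objects $c(k,0)\in\cC_x$, $k\in K$, with one another. The identifications do not depend on the isomorphism, because pullback is fully faithful. They are therefore compatible with morphisms of lifts, maps of cubes and morphisms of stacks. We write $c_0\in\cC_x$ for this common initial value, and likewise $c_1\in\cC_y$ for the common final value.

Proposition~\ref{lift} says that $c\mapsto c_0$ is an equivalence $\cC(h)\to\cC_x$. Consequently:
\begin{quote}
$(*)$ A natural transformation between functors on $\cC_x$ may be defined, and an equation between two such may be tested, on the objects $c_0$ for $c\in\cC(h)$. Here $h$ is any one family starting at $x$.
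\end{quote}

\section{The monodromy of a stack}\label{sec:M}

We define a 2-functor $T=M\cC$ with $T(x)=\cC_x$. For each exit path $\gamma$ from $x$ to $y$, choose a functor $T_\gamma\colon\cC_x\to\cC_y$ and an isomorphism
\[
\tau(c)\colon T_\gamma(c_0)\to c_1,\qquad\text{natural in }c\in\cC(\gamma).
\]
By Proposition~\ref{lift}, the pair $(T_\gamma,\tau)$ exists and is unique up to unique isomorphism. For paths of length zero take identities.

Let $\gamma'\gamma$ be a concatenation, $h\colon\alpha\Rightarrow\beta$ a homotopy, and $\phi\colon\cC\to\cC'$ a morphism of constructible stacks. Write $T'$ for the transport of $\cC'$. By $(*)$ there are unique natural isomorphisms
\[
\mu\colon T_{\gamma'}T_\gamma\Rightarrow T_{\gamma'\gamma},\qquad
T_h\colon T_\alpha\Rightarrow T_\beta,\qquad
\phi_\gamma\colon T'_\gamma\phi_x\Rightarrow\phi_yT_\gamma
\]
such that
\begin{align}
\tau(c)\circ\mu&=\tau(c|\gamma')\circ T_{\gamma'}\tau(c|\gamma) &&\text{for }c\in\cC(\gamma'\gamma),\label{e1}\\
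\tau(c|\beta)\circ T_h&=\tau(c|\alpha) &&\text{for }c\in\cC(h),\label{e2}\\
\phi_y\tau(c)\circ\phi_\gamma&=\tau(\phi c) &&\text{for }c\in\cC(\gamma).\label{e3}
\end{align}
Each axiom is now checked by $(*)$, lifting one family.

\begin{itemize}
\item \emph{Functoriality on 2-cells.} Let $H$ be a family over $K$, let $c\in\cC(H)$, and let $p$ be a path in $K$ from $k$ to $k'$. By \eqref{e2}, $T_{H\circ p}=\tau(c|H_{k'})^{-1}\circ\tau(c|H_k)$, which depends only on $k$ and $k'$. Taking $K=I^0,I,I^2$ shows that $h\mapsto T_h$ respects identities, vertical composition and homotopy.

\item \emph{Associativity.} Let $c$ lift $\gamma''\gamma'\gamma$. Follow either of the two maps $T_{\gamma''}T_{\gamma'}T_\gamma\Rightarrow T_{\gamma''\gamma'\gamma}$ by $\tau(c)$. By \eqref{e1}, the result is
$\tau(c|\gamma'')\circ T_{\gamma''}\tau(c|\gamma')\circ T_{\gamma''}T_{\gamma'}\tau(c|\gamma)$.

\item \emph{Naturality of $\mu$.} Let $c$ lift a horizontal composite $h'h\colon\alpha'\alpha\Rightarrow\beta'\beta$. Follow either $T_{h'h}\circ\mu$ or $\mu\circ(T_{h'}\star T_h)$ by $\tau(c|\beta'\beta)$. By \eqref{e1} and \eqref{e2}, the result is $\tau(c|\alpha')\circ T_{\alpha'}\tau(c|\alpha)$.

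\item \emph{Functoriality in $\cC$.} Applying \eqref{e1} and \eqref{e2} to both $c$ and $\phi c$ shows that the $\phi_\gamma$ commute with $\mu$ and $T_h$. So $M\phi=(\phi_x,\phi_\gamma)$ is a transformation. Uniqueness in \eqref{e3} shows that $M$ preserves identities and composition. A 2-morphism $\phi\Rightarrow\psi$ induces a modification, by naturality of $\tau$ with respect to $\phi c\to\psi c$.
\end{itemize}

This defines the 2-functor $M$ for $\En$, and by restriction for $\Et$. If $f$ is stratum-preserving, a lift of $h$ to $f^*\cC$ is the same as a lift of $f\circ h$ to $\cC$. So $M(f^*\cC)\simeq M\cC\circ f_*$ canonically. This is the compatibility asserted in Theorem~\ref{main}.

\section{Proof of the theorem}\label{sec:proof}

Call a 2-cell of $E$ \emph{basic} if, for some chart $U$, it comes from a 2-cell of $E(U)$ between paths starting at the centre. The following two facts are proved in Sections \ref{sec:geom} and~\ref{sec:tame}.

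\begin{proposition}\label{initial}
Let $U$ be a chart with centre $o$, and let $z\in U$. The groupoid $E(U)(o,z)$ is equivalent to a point.
\end{proposition}

\begin{proposition}\label{generate}
Every 2-cell of $E$ is obtained from basic cells and identities by vertical and horizontal composition.
\end{proposition}

\subsection*{Step 1: the inverse $N$}
For a 2-functor $F\colon E\to\Cat$, define a prestack by
\[
PF(U)=\Hom_{\Fun(E(U),\Cat)}(*,F),
\]
the 2-limit of $F$ over $E(U)$. An object $u$ consists of objects $u_x\in F(x)$ for $x\in U$, and isomorphisms $u_\gamma\colon F(\gamma)u_x\to u_y$ for exit paths $\gamma$ in $U$, such that
\begin{equation}\label{e4}
u_{\gamma'\gamma}\circ\mu=u_{\gamma'}\circ F(\gamma')u_\gamma,
\qquad u_\beta\circ F(h)=u_\alpha\quad\text{for }h\colon\alpha\Rightarrow\beta\text{ in }E(U).
\end{equation}
Morphisms are collections $u_x\to v_x$ commuting with these isomorphisms. A transformation $\phi\colon F\to G$ acts by
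\begin{equation}\label{e5}
(\phi u)_x=\phi_xu_x,\qquad(\phi u)_\gamma=\phi_y(u_\gamma)\circ\phi_\gamma .
\end{equation}
Let $NF$ be the stackification of $PF$.

Let $U$ be a chart centred at $x$. Proposition~\ref{initial} says that $E(U)(x,-)\simeq *$. By the Yoneda lemma, evaluation $PF(U)\to F(x)$ is an equivalence. Such charts are cofinal among the neighbourhoods of $x$. So evaluation induces an equivalence
\[
e_x\colon (NF)_x\to F(x),
\]
and $PF(U)\to(NF)_x$ is an equivalence too. This holds for every $x$ on the axis $Z$ of $U$. Hence the morphism from the constant stack on $Z$ with value $PF(U)$ to $NF|_Z$ is an equivalence on stalks. Thus $NF$ is constructible.

\subsection*{Step 2: $\cC\simeq NM\cC$}
Send $c\in\cC(U)$ to the collection $(c_x,\tau(\gamma^*c))$. By \eqref{e1} and \eqref{e2} it satisfies \eqref{e4}. This gives a morphism $\cC\to PM\cC\to NM\cC$, which is natural in $\cC$ by \eqref{e3} and \eqref{e5}. Its stalk at $x$, followed by $e_x$, is the identity of $\cC_x$. So it is an equivalence.

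\subsection*{Step 3: $MNF\simeq F$}
Put $\cC=NF$ and $T=M\cC$. We make the equivalences $e_x\colon T(x)\to F(x)$ into a transformation.

For an exit path $\gamma$ from $x$ to $y$ and a lift $c\in\cC(\gamma)$, we first define an isomorphism
\[
\theta(c)\colon F(\gamma)(e_xc_0)\to e_yc_1 .
\]
If $c=\gamma^*u$ with $u\in PF(U)$, take $\theta(c)=u_\gamma$. In general, $c$ is locally isomorphic to such lifts, because $\gamma^*\cC$ has the stalks of $PF$. Subdivide $\gamma$, choose such an isomorphism on each piece, and compose the resulting maps by the rule
\begin{equation}\label{e6}
\theta(c)\circ\mu=\theta(c|\gamma_2)\circ F(\gamma_2)\theta(c|\gamma_1)\qquad(\gamma=\gamma_2\gamma_1).
\end{equation}
By \eqref{e4}, refining the subdivision does not change the result.

Now let $f\colon c\to c'$ be a morphism of lifts, with choices made for both. Again by the description of stalks, there is a common refinement on each piece of which $f$ comes from a morphism of $PF$. Such morphisms commute with the $u_\gamma$ by definition, so $f$ commutes with $\theta$. Thus $\theta$ is natural in $c$. Taking $f=\mathrm{id}$ shows that it is independent of the choices. In particular, \eqref{e6} always holds.

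By $(*)$ there is a unique isomorphism $e_\gamma\colon F(\gamma)e_x\Rightarrow e_yT_\gamma$ with
\[
e_y\tau(c)\circ e_\gamma=\theta(c)\qquad\text{for }c\in\cC(\gamma).
\]
By \eqref{e1} and \eqref{e6}, the $e_\gamma$ are compatible with concatenation. It remains to show that, for each 2-cell $h\colon\alpha\Rightarrow\beta$,
\begin{equation}\label{e7}
e_\beta\circ F(h)e_x=e_yT_h\circ e_\alpha .
\end{equation}
The cells satisfying \eqref{e7} include the identities and are closed under both compositions. By Proposition~\ref{generate} we may assume that $h$ lies in a chart $U$ centred at $x$. By Step 1, every object of $\cC_x$ is isomorphic to the germ of some $u\in PF(U)$. Evaluate \eqref{e7} at this germ and compose with $e_y\tau(\beta^*u)$. By \eqref{e2} for the lift $h^*u$, the equation becomes $u_\beta\circ F(h)=u_\alpha$. This holds by \eqref{e4}. So $e\colon MNF\to F$ is an equivalence.

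Finally, $e$ is natural in $F$. For $\phi\colon F\to G$, evaluation commutes with $\phi$ on germs of objects of $PF$. This gives isomorphisms $e_x(N\phi)_x\cong\phi_xe_x$, compatible with composites of transformations and with modifications. By \eqref{e3}, they form a modification $e\circ MN\phi\cong\phi\circ e$ provided that
\[
\theta((N\phi)c)=\phi_y\theta(c)\circ\phi_\gamma .
\]
For $c=\gamma^*u$ this is \eqref{e5}, and the general case follows by subdivision.

So $N$ is inverse to $M$. This proves Theorem~\ref{main}, given Propositions \ref{initial} and~\ref{generate}. \qed

\section{The two geometric facts}\label{sec:geom}

In this section $E=\En$. A \emph{deformation} is a family $(h^r_s)$, where $s\in J=[s',s'']$ and $r\in I$. Its \emph{tracks} are the homotopies $q_s\colon h^0_s\Rightarrow h^1_s$ obtained by fixing $s$. Going round the square gives the equation of 2-cells
\begin{equation}\label{square}
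q_{s''}\circ h^0=h^1\circ q_{s'} .
\end{equation}
We use two deformations.

\emph{Rescaling} keeps the normalization of a homotopy fixed, and moves its length function linearly to a positive constant.

\emph{Squeezing} applies to a homotopy $h\colon J\times I\to X$ of paths of length one. Let $0\le a<b<b'\le1$, and let $U$ be a chart with centre $o$ such that
\[
h(J\times\{a\})=\{o\},\qquad h(J\times[a,b'])\subset U.
\]
Let $\lambda$ vanish on $[a,b]$ and increase linearly to $1$ on $[b,b']$. Put
\[
h^r(s,t)=\big(r+(1-r)\lambda(t)\big)\cdot h(s,t)\quad\text{for }t\in[a,b'],
\]
and $h^r(s,t)=h(s,t)$ for other $t$. This is continuous, $h^1=h$, and
\begin{equation}\label{pattern}
dh^r(s,t)=\begin{cases}d(o)&\text{if }r=0\text{ and }t\in[a,b],\\ dh(s,t)&\text{otherwise.}\end{cases}
\end{equation}
So it is a deformation through exit paths. The point of squeezing is that \emph{$h^0$ does not depend on the values of $h$ on $J\times[a,b]$}. Each track is a basic cell on $[a,b']$, composed horizontally with identities.

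\begin{proof}[Proof of Proposition~\ref{initial}]
The path $t\mapsto t\cdot z$ shows that $E(U)(o,z)$ is nonempty. By rescaling, it suffices to show that there is exactly one cell between two paths $\alpha,\beta$ of length $\frac12$. Let $\kappa$ be the constant path at $z$ of length $\frac12$. Since $\kappa\cong1_z$, composition with $\kappa$ is an autoequivalence of $E(U)(o,z)$.

Squeeze with $(a,b,b')=(0,\frac12,1)$. Both $\kappa\alpha$ and $\kappa\beta$ become the same path $\omega$, with tracks $q_\alpha\colon\omega\Rightarrow\kappa\alpha$ and $q_\beta\colon\omega\Rightarrow\kappa\beta$. So $\alpha\cong\beta$. By rescaling, any cell $\alpha\Rightarrow\beta$ is represented by a homotopy $h$ of constant length $\frac12$. Squeezing $\kappa h$ gives the constant homotopy at $\omega$. By \eqref{square}, $\kappa h=q_\beta\circ q_\alpha^{-1}$, so the cell is unique.
\end{proof}

The finite set $\Lambda$ below is needed only in Section~\ref{sec:tame}.

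\begin{lemma}\label{subdivide}
Let $\gamma\colon I\to X$ be an exit path and let $\Lambda\subset(0,1)$ be finite. There are $0=t_0<\dots<t_n=1$ outside $\Lambda$, and charts $U_i\supset\gamma([t_i,t_{i+1}])$ centred at $\gamma(t_i)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of $t\in(0,1]$ such that $[0,t]$ has such a subdivision, where the last point is allowed to lie in $\Lambda$. It is a nonempty initial segment of $(0,1]$. Let $m=\sup A$ and take a chart $U$ centred at $\gamma(m)$. Choose $0<t'<m\le t''$ with $t'\notin\Lambda$ and $\gamma([t',t''])\subset U$, and with $t''>m$ unless $m=1$. Since $d\gamma(t')\le d\gamma(m)$, the point $\gamma(t')$ is on the axis of $U$ and can be taken as its centre. As $t'\in A$, we get $t''\in A$. Hence $m=1\in A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generate}]
Call a cell \emph{generated} if it is obtained as in the statement. Inverses of generated cells are generated. So, by \eqref{square}, if a deformation has generated tracks, then $h^0$ is generated if and only if $h^1$ is. This applies to squeezing. It also applies to rescaling, whose tracks are horizontal composites of basic cells by Lemma~\ref{subdivide}.

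We may therefore take a homotopy $h\colon I\times I\to X$ of paths of length one. Fix $s_0\in I$. It suffices to show that $h|_J$ is generated for every sufficiently short interval $J$ with endpoint $s_0$. Indeed, by compactness $I$ can then be divided into finitely many such intervals, for various $s_0$, and $h$ is the composite of its restrictions to them.

Apply Lemma~\ref{subdivide} to $\gamma=h_{s_0}$. For $0<i<n$, choose a chart $V_i\subset U_{i-1}\cap U_i$ centred at $\gamma(t_i)$. Choose $\eta>0$ so small that $2\eta$ is less than every $t_{i+1}-t_i$, and that $t_i+\eta\notin\Lambda$ and $\gamma([t_i,t_i+2\eta])\subset V_i$ for $0<i<n$. For $J$ short enough,
\[
h(J\times[t_i,t_{i+1}])\subset U_i\quad(0\le i<n),\qquad h(J\times[t_i,t_i+2\eta])\subset V_i\quad(0<i<n).
\]
Put $g_0=h|_J$. For $0<i<n$, let $g_i$ follow $\gamma$ until time $t_i$ and then cross over to $h$, using the scaling of $V_i$:
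\[
g_i(s,t)=\begin{cases}
\gamma(t)& t\le t_i,\\
\frac{t-t_i}{\eta}\cdot h(s,t)& t_i\le t\le t_i+\eta,\\
h(s,t)& t\ge t_i+\eta .
\end{cases}
\]
Then
\begin{equation}\label{patterng}
dg_i(s,t)=d\gamma(t)\quad\text{for }t\le t_i,\qquad dg_i(s,t)=dh(s,t)\quad\text{for }t>t_i .
\end{equation}
Since $d\ge d\gamma(t_i)$ on $V_i$, this is a homotopy of exit paths.

Let $0\le i\le n-2$ and put $(a,b,b')=(t_i,\,t_{i+1}+\eta,\,t_{i+1}+2\eta)$. Both $g_i$ and $g_{i+1}$ send $J\times[a,b']$ into $U_i$ and $J\times\{a\}$ to its centre. They agree outside $J\times[a,b]$. So squeezing in $U_i$ turns them into the same homotopy. Hence $g_i$ is generated if and only if $g_{i+1}$ is.

Finally, $g_{n-1}$ is independent of $s$ on $[0,t_{n-1}]$, and is basic on $[t_{n-1},1]$. So it is generated, and therefore so is $g_0$.
\end{proof}

\section{Tameness}\label{sec:tame}

We check that Section~\ref{sec:geom} is also valid for $E=\Et$. Some care is needed, because the triangulations in the definition of tameness are only topological.

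A \emph{graph} is a space homeomorphic to a finite simplicial complex of dimension at most one. A closed subset of a graph with finitely many components is a subcomplex of a subdivision, and so has finite frontier. We use a classical form of the Schoenflies theorem: \emph{every graph in $\R^2$ is carried onto a polyhedron by some homeomorphism of $\R^2$} \cite[Chapter 10]{Mo}.

In this section we identify a homotopy $h$ with its normalization, defined on a rectangle $R=J\times I$. A graph $\Gamma$ with $\partial R\subset\Gamma\subset R$ is \emph{adapted} to $h$ if $dh$ is locally constant on $R\setminus\Gamma$, and $dh|_\Gamma$ is locally constant off a finite set. The \emph{level} $t$ is the segment $J\times\{t\}$.

\begin{lemma}\label{adapted}
\leavevmode
\begin{enumerate}
\item[(a)] A homotopy is tame if and only if it has an adapted graph.
\item[(b)] Let $(h^r)$ be a deformation such that $dh^r$ is independent of $r>0$, and such that one graph is adapted to both $h^0$ and $h^1$. Then its tracks are tame and \eqref{square} holds in $\Et$.
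\end{enumerate}
\end{lemma}

\begin{proof}
(a) The 1-skeleton of a triangulation witnessing tameness is adapted. Conversely, make an adapted graph $\Gamma$ polyhedral. Then $R$ becomes a polygon. Triangulate it with $\Gamma$ as a subcomplex and with the finitely many exceptional points among the vertices. On each open simplex $dh$ is locally constant, hence constant.

(b) On a track, $d$ is constant on the open cells of a rectangular grid. So the tracks are tame, as are their restrictions to time intervals. By the proof of (a), one triangulation of $R$ serves for every $h^r$. Extend the deformation constantly to $r\in[-1,2]$, and triangulate the product of this triangulation with the subdivision $-1<0<1<2$. This shows that the family over $J\times[-1,2]$ is tame.

The family stays tame when reparametrized by a homeomorphism $I^2\to J\times[-1,2]$. Choose one that takes two opposite sides to $\{s'\}\times[-1,0]$ and $\{s''\}\times[1,2]$, where the family is constant. We get a tame homotopy between the two sides of \eqref{square}, each with a constant homotopy inserted.
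\end{proof}

\begin{lemma}\label{cut}
Let $h$ be a tame homotopy over $I$ and let $s_0\in I$. There is a finite set $\Lambda\subset(0,1)$ with the following property. Given finitely many $t\in(0,1)\setminus\Lambda$, and any sufficiently short interval $J$ with endpoint $s_0$, the homotopy $h|_J$ has an adapted graph containing these levels.
\end{lemma}

\begin{proof}
The sets $A_k=\{dh\le k\}$ are subcomplexes of a triangulation of $I^2$ witnessing tameness. Their frontiers, together with $\partial I^2$, form an adapted graph $\Gamma$. By the exit property, $A_k$ is stable under decreasing $t$, and hence so is its interior in $I^2$. So the frontier of $A_k$ meets each vertical segment $v_s=\{s\}\times I$ in an interval, possibly a point or empty. Thus $\Gamma\cap v_s$ has finitely many components, and is a subcomplex of a subdivision of $\Gamma$.

In particular, only finitely many points of $v_{s_0}$ lie in the closure of $\Gamma\setminus v_{s_0}$. Let $\Lambda$ be the set of their heights in $(0,1)$. If $t\in(0,1)\setminus\Lambda$ and $J$ is short, the level $t$ meets $\Gamma$ at most in $(s_0,t)$. With $R=J\times I$, the union of $\Gamma\cap R$, $\partial R$ and the given levels is therefore a graph. It is adapted to $h|_J$.
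\end{proof}

We can now go through Section~\ref{sec:geom}. Lemma~\ref{adapted}(b) applies to the rescaling of any tame homotopy. By \eqref{pattern}, it applies to the squeezing of any homotopy that has an adapted graph containing the levels $a$ and $b$.

In the proof of Proposition~\ref{initial}, $\kappa h$ has such a graph. Take a graph adapted to $h$ in the lower half of the square, and add the boundary of the upper half.

In the proof of Proposition~\ref{generate}, take $\Lambda$ from Lemma~\ref{cut}. For short $J$ we get a graph $\Gamma$ adapted to $g_0=h|_J$ and containing the levels $t_i$ and $t_i+\eta$ for $0<i<n$. By \eqref{patterng}, for $0<i<n$ the following form a graph adapted to $g_i$:
\begin{itemize}
\item $\partial R$ and the part of $\Gamma$ at height at least $t_i$;
\item the level $t_{i-1}$ and the finitely many levels below $t_i$ at which $d\gamma$ jumps.
\end{itemize}
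These graphs contain the levels $a$ and $b$ of every squeeze used. They also show that the part of $g_{n-1}$ over $[t_{n-1},1]$ is tame.

Lastly, the composite of the restrictions of $h$ to the intervals of a subdivision is $h(\sigma(s),t)$, for an increasing homeomorphism $\sigma$ of $I$. It is joined to $h$ by the family $h((1-r)s+r\sigma(s),t)$. This family is tame, being the constant deformation of $h$ composed with a homeomorphism of $I^3$.

So Propositions \ref{initial} and \ref{generate} hold for $\Et$, and Theorem~\ref{main} is proved in both cases.

\section{Consequences}

\begin{corollary}
The natural 2-functor $j\colon\Et(X,S)\to\En(X,S)$ is an equivalence.
\end{corollary}

\begin{proof}
Write $j\colon E\to E'$. It is the identity on objects. Restriction $j^*$ commutes with $M$, so it is an equivalence by Theorem~\ref{main}. For $x\in X$ and $G\colon E'\to\Cat$, the Yoneda lemma gives
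\[
\Hom\big(j^*E'(x,-),j^*G\big)\simeq\Hom\big(E'(x,-),G\big)\simeq G(x)\simeq\Hom\big(E(x,-),j^*G\big).
\]
The composite is induced by $E(x,-)\to j^*E'(x,-)$. Every 2-functor $E\to\Cat$ is equivalent to some $j^*G$, so this map is an equivalence.
\end{proof}

The other assertions of \cite[Theorems 6.10 and 7.14]{T} about $\Et$, which were steps in Treumann's proof, now follow from the theorem.

First, $PF$ is already a stack, so $N$ is Treumann's functor. Indeed, we may take $F=M\cC$. Theorem~\ref{main} for an open set $U$ then shows that
\[
\cC(U)=\Hom(*,\cC|_U)\to\Hom(*,M\cC|_{E(U)})=PF(U)
\]
is an equivalence.

Second, $\Et$ satisfies the four axioms for a stratified 2-truncation \cite[Definition 6.1]{T}. It is empty on the empty space. The projection $E((0,1)\times X)\to E(X)$ is an equivalence, because $(0,1)$ is convex and the exit and tameness conditions involve only the $X$-coordinate. In $E(CL)$ the cone point is initial by Proposition~\ref{initial} and receives no path from another point, while the other points span $E((0,1)\times L)$; this is the cone axiom. Finally, $M$ commutes with restriction to open sets. So it turns the van Kampen axiom into the standard fact that stacks glue over an open cover, since constructibility is a local condition.

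\end{document}
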